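\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hC}{\hat{\mathbb C}}
\newcommand{\uD}{\mathbb D}
\newcommand{\cL}{{\cal L}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\bnu}{{\bm\nu}}
\newcommand{\bxi}{{\bm\xi}}
\newcommand{\bH}{{\bf H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\proof}{\noindent{\em Proof.\ }}
\newcommand{\eproof}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Conformal derivatives and loop measures beyond SLE}
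\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\noindent A conformally invariant theory of random simple loops assigns a measure to each Riemann surface, in such a way that the measures of nested surfaces are related by a density. Benoist asked for the classification of these families. The expected answer is that, up to absolute continuity, they are the SLE$_\kappa$ loop measures. We show that there are many others. We deform Werner's measure by quasiconformal maps that depend on the loop in a M\"obius covariant way, and we use conformal derivatives to prove that the deformed measures still obey a Ward identity. This gives families depending on arbitrarily many parameters which are locally finite, ergodic and mutually singular. Continuum many of them are singular to every SLE loop measure. Their restriction functions are continuous on the space of loops of zero area. A second construction gives a $\sigma$-finite family, carried by rectifiable loops, whose restriction function vanishes identically. We do not obtain local finiteness together with continuity at loops of positive area.

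\vfill
\end{titlepage}

\tableofcontents

\section{Introduction}

The interfaces of a critical planar model are expected to define, on each Riemann surface $\Sigma$, a measure $M_\Sigma$ on simple loops. It should depend only on the conformal structure, and for $\Sigma_1\subset\Sigma_2$ one should have
\begin{equation}\label{mks}
 M_{\Sigma_1}(d\ell)=e^{f(\ell,\Sigma_1,\Sigma_2)}\,{\bf 1}_{\ell\subset\Sigma_1}\,M_{\Sigma_2}(d\ell).
\end{equation}
Following Benoist \cite[Definition 2.1]{Ben}, a family of $\sigma$-finite measures with these properties is called a Malliavin--Kontsevich--Suhov (MKS) family, and $f$ is its restriction function. Problem 1.1 of \cite{Ben} asks for the classification of these families. The answer conjectured there (Section 1.3), with $f$ taken continuous in $\ell$, is that up to absolute continuity they are the SLE$_\kappa$ loop measures, $0<\kappa\le4$. This would explain why interfaces come in a one-parameter family without appealing to a Markov property. We show that conformal invariance and (\ref{mks}) are not enough for this conclusion.

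\subsection{Main idea}

Doyon \cite{Doy} proposed to differentiate functions of extended objects, such as loops, along conformal maps that are singular at a point $w$ away from the object. The derivative in the direction $1/(w-z)$ is holomorphic in $w$, and all other conformal derivatives are integrals of it. For a function that is stationary under M\"obius maps it is a quadratic differential, so it decays like $w^{-4}$. None of this requires an underlying field theory.

We use both facts. The decay says that a M\"obius invariant quantity attached to a portion of the loop of size $d$ changes only by $O(d^2)$ under a conformal map. We attach one such quantity to each hyperbolic unit ball of the complement of the loop. The squared diameters of these balls add up to about the area of the sphere, so the total change is finite. We may therefore distort the loop by a fixed amount near every point and at every scale. If the distortion is M\"obius covariant, it commutes with conformal maps up to a summable error.

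The integral representation then writes this error as a superposition of derivatives at points $w$. Each of them can be integrated by parts against the undistorted measure. The result is a Ward identity for the distorted measure, which integrates to (\ref{mks}).

\subsection{The construction}

A {\em rule} $y$ forms a Beltrami differential on the complement of a loop from the Taylor coefficients of its Riemann maps. Solving the Beltrami equation gives a homeomorphism $\Theta$ of the space of loops. We pull back Werner's measure by $\Theta$, and correct the result by a finite-dimensional Jacobian to restore M\"obius invariance. Theorem \ref{theocov} states that this gives a locally finite MKS family for every small rule. Its restriction function is continuous on the loops of zero area, which carry all the measures considered here.

Our main result is Theorem \ref{theomain}. For every $N$ we obtain an $N$-parameter collection of mutually singular families, and continuum many of them are singular to all SLE loop measures.

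The setting of \cite{Ben} asks for continuity at all simple loops, including those of positive area, but only for $\sigma$-finiteness. Theorem \ref{theoexact} gives a counterexample in exactly that setting, with $f=0$. It is not locally finite. The question that remains open is the classification under both requirements at once.

\subsection{Relations with some previous works}

{\bf Loop measures with a prescribed restriction function.} Werner \cite{Wer} proved existence and uniqueness of a locally finite family with $f=0$. Kontsevich and Suhov \cite{KS} conjectured the same for each central charge $c\le1$, where $f$ is proportional to a mass of Brownian loops. Existence was completed by Zhan \cite{Zhan}, and uniqueness was proved by Baverez and Jego \cite{BJ}; see also \cite{CG}, and \cite{Xie} for chordal and radial measures. All these results fix $f$ in advance. They do not say whether other families exist.

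{\bf Classification of restriction functions.} Benoist \cite{Ben} formulated the first step of his program as a problem in cohomology. Maibach and Peltola \cite{MP} obtained a universality theorem for restriction functions, in a setting involving smoothness on analytic configurations. Our concern is the existence of measures, which an algebraic analysis of restriction functions does not decide.

{\bf Origin of the tools.} The variation at a point goes back to Schiffer. It was applied to Werner's measure in \cite{CP}, and to SLE loops in \cite{BJ,GQW}. The simplest rule is the Weil--Petersson gradient of the Loewner energy, whose flow is studied in \cite{BBVW}. Changes of variables in infinite dimension through a trace are in the tradition of Ramer \cite{Ram}. We also use the mass transport principle \cite{BS} and Hopf's argument for ergodicity. Subsection \ref{ssectexact} adapts the classical $\sigma$-finite ``Lebesgue measures'' on sequence spaces \cite{Yam}. The measure on polygons used there is a complex analogue of one considered by Shavgulidze for diffeomorphisms of an interval.

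\subsection{Organization of the paper}

Section \ref{sectcalc} sets up charts and derivatives on the space of loops. Section \ref{sectdef} constructs the deformed measures and proves their covariance. Section \ref{sectapp} applies this to the classification problem, and Section \ref{sectconc} concludes. The appendices contain the estimates on charts and the ergodicity of Werner's measure.

\section{Calculus on the space of loops}\label{sectcalc}

\subsection{Loops and Werner's measure}

Distances and diameters are spherical unless stated otherwise. Let $\cL$ be the space of unoriented simple loops of zero area in $\hC$, with the topology of uniform convergence up to reparametrization. For a nonempty compact set $K$, put
\[
 \cL_K=\{\ell:\ell\cap K=\emptyset\},\qquad
 \cL_{K,\delta}=\{\ell:\dist(\ell,K)\ge\delta,\ \diam\ell\ge\delta\}.
\]
A measure is {\em locally finite} if it is finite on every $\cL_{K,\delta}$. We write $G$ for the M\"obius group and $E=\{0,1,\infty\}$.

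We use the following theorem of Werner \cite{Wer}. Up to a constant factor, there is exactly one nonzero locally finite measure $M_0$ on simple loops such that every conformal bijection $A\to A'$ between domains of $\hC$ carries its restriction to loops in $A$ onto its restriction to loops in $A'$. Its loops have Hausdorff dimension $4/3$.

The support of $M_0$ is all of $\cL$. Indeed, the support is closed and stable under maps conformal near the loop. Every loop is a limit of conformal images of the circle. Conversely, the circle is a limit of conformal images of any given loop: uniformize slightly larger Jordan domains and apply Rad\'o's theorem.

\subsection{Local charts}

Let $O_\ell=\hC\setminus\ell$, and let $\rho=\rho_\ell$ be the density of the hyperbolic metric of its two components. For $z\in O_\ell$, let $p_z$ be a Riemann map from $\uD$ onto the component of $z$, with $p_z(0)=z$. For a differential $X$ of any type on $O_\ell$, let $|X|_z$ be the H\"older $C^{1/2}$ norm of $p_z^*X$ on $\frac12\uD$, and let $\|X\|=\sup_z|X|_z$.

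For a Beltrami differential $\mu$, let $\Phi^\mu$ be the quasiconformal map with coefficient $\mu$ that fixes the points of $E$. We call $\mu\mapsto\Phi^\mu(\ell)$, for $\|\mu\|<1/2$, the {\em chart at $\ell$}. It is not injective, which will not matter.

We use the standard theory of these maps \cite{AB,AIM}. They depend holomorphically on $\mu$. For bounded dilatation they form a compact family which is uniformly quasisymmetric and uniformly absolutely continuous, and almost everywhere convergence of the coefficients implies uniform convergence of the maps. Where the coefficient is bounded in $C^{1/2}$, Schauder's estimates bound the map in $C^{1,1/2}$ and bound its Jacobian from below.

To have Cauchy's inequalities available, we replace $\bar\mu$ by an independent variable $\mu'$. We write $\bmu=(\mu,\mu')$, with the maximum of the two norms, and call $\bmu$ {\em real} if $\mu'=\bar\mu$. For any function $X(\bmu)$, put $\tilde X(\mu,\mu')=\overline{X(\bar\mu',\bar\mu)}$.

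Let $g$ map a component of $O_\ell$ conformally onto the upper half-plane. Let $\Psi^\bmu$ be the normalized quasiconformal map whose coefficient, for ${\rm Im}\,x>0$, is $(g_*\mu)(x)$ at $x$ and $(g_*\mu')(x)$ at $\bar x$. Set $W=\Psi^\bmu\circ g$, so that $\tilde W=\Psi^\bmu\circ\bar g$. Near a point $z$, the map $\Phi^\mu$ is a conformal function of the coordinate
\[
 \zeta=\frac{W-W(z)}{W-\tilde W(z)}\;\frac{W(z)-\tilde W(z)}{\p W(z)}.
\]
After post-composition with a unique M\"obius map it takes the form $\zeta+\sum_{n\ge2}S_n(\bmu)(z)\,\zeta^{n+1}$. This defines differentials $S_n(\bmu)$ of type $(n,0)$. We also set
\[
 \lambda(\bmu)=-\frac{4\,\p W\,\bp\tilde W}{(W-\tilde W)^2}.
\]
These objects do not depend on $g$. Write $S_{n,\ell}=S_n(0)$. Up to constant factors and a rotation, the numbers $S_{n,\ell}(z)/\rho(z)^n$ are the Taylor coefficients of the M\"obius normalized map $p_z$. In particular $S_{2,\ell}$ is a multiple of the Schwarzian derivative of $g$. For real $\bmu$, with $\Phi=\Phi^\mu$, the definitions give
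\begin{equation}\label{real}
 S_n(\bmu)=(S_{n,\Phi(\ell)}\circ\Phi)\,(\p\Phi)^n,\qquad
 \lambda(\bmu)=(\rho_{\Phi(\ell)}\circ\Phi)^2\,|\p\Phi|^2 .
\end{equation}

The next two lemmas are proved in Appendix \ref{appest}.

\begin{lemma}\label{lembound}
On the ball $\|\bmu\|<1/2$ the following hold, with bounds independent of $\ell$.
\begin{itemize}
\item[(a)] The maps $S_n$, $\lambda$ and $\lambda^{-1}$ are holomorphic and bounded for the norm $\|\cdot\|$.
\item[(b)] For real $\bmu$, the map $p_{\Phi^\mu(z)}^{-1}\circ\Phi^\mu\circ p_z$ and its inverse are bounded in $C^{1,1/2}$ on each compact subset of $\uD$, uniformly in $z$.
\item[(c)] For fixed $x$, the function $\log\rho_{\Phi^\mu(\ell)}(x)$ is real-analytic near $\mu=0$, with bounds uniform on each $\cL_{\{x\},\delta}$.
\end{itemize}
\end{lemma}

By (b) and the composition formula for Beltrami coefficients, changes of chart are smooth, with uniform bounds. The second lemma is the quantitative form of the decay described in the introduction.

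\begin{lemma}\label{lemsum}
Fix $\delta>0$, and let $X$ be $S_n$ or $\lambda$. If $\diam\ell\ge\delta$, $\|\bmu\|\le2/5$, and $\bxi$ vanishes within distance $\delta$ of $\ell$, then for all $\eta>0$
\begin{equation}\label{sum}
 \int_{\dist(z,\ell)<\eta}|DX(\bmu)\bxi|_z\;\rho^2dA\ \le\ \epsilon(\ell,\eta)\,\|\bxi\| .
\end{equation}
Here $\epsilon$ is bounded in terms of $\delta$ and $X$ only, and $\epsilon(\ell,\eta)\to0$ as $\eta\to0$, uniformly on compact subsets of $\cL$.
\end{lemma}

\subsection{Conformal derivatives and test functions}

Let $Z$ be a smooth vector field that vanishes on $E$ and is holomorphic near $\ell$, and let $\phi_s$ be its flow. The conformal derivative of a function $F$ on loops is $\nabla_ZF(\ell)=\frac{d}{ds}F(\phi_s(\ell))|_{s=0}$. It depends only on $Z$ near $\ell$. If $F$ is differentiable at the origin of the chart at $\ell$, with differential $DF$, then $\nabla_ZF=DF(\bp Z)$.

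For $w\notin\ell\cup E$, put
\[
 v_w(z)=\frac1\pi\,\frac{z(z-1)}{w(w-1)(z-w)},\qquad
 \Delta_w=\tfrac12\left(\nabla_{v_w}-i\nabla_{iv_w}\right),
\]
where $v_w$ is cut off near its pole. This is the holomorphic derivative of \cite{Doy}, normalized by the three points of $E$. For a compactly supported $\nu$ on $O_\ell$, the field $\int\nu(w)v_w\,dA(w)$ vanishes on $E$ and has $\bp$-derivative $\nu$. Multiplying it by a cutoff equal to 1 near $\ell$ and to 0 near the support of $\nu$, we find, for real-valued differentiable $F$,
\begin{equation}\label{repr}
 DF(\nu)=2\re\int\nu(w)\,\Delta_wF\;dA(w).
\end{equation}

A {\em $K$-test function} is a bounded real Borel function, supported in some $\cL_{K,\delta}$, which is $C^1$ near the origin of every chart, with $\|DF\|$ bounded uniformly in $\ell$. Examples are given by smooth compactly supported functions of finitely many variables $\log\rho_\ell(x_j)$, when the $x_j$ include $E$ and a fine enough net in $K$. This follows from Lemma \ref{lembound}(c) and Koebe's theorem. Each loop of $\cL_K$ lies in the set where some such function is positive. Countably many of the variables $\rho_\ell(x)$ separate loops, so they generate the Borel $\sigma$-algebra.

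We will use an elementary remark several times.
\begin{itemize}
\item[$(*)$] If $u_n(s)\to u(s)$ pointwise and the second derivatives in $s$ are uniformly bounded, then $u_n'(0)\to u'(0)$.
\end{itemize}

\section{Deformed measures}\label{sectdef}

\subsection{Rules}

\begin{defi}
A rule is a finite complex linear combination $y$ of monomials
\[
 \rho^{-2k}\,S_{n_1}\cdots S_{n_a}\,\bar S_{m_1}\cdots\bar S_{m_b},\qquad
 \sum n_i=k-1,\quad\sum m_j=k+1 .
\]
\end{defi}
A rule assigns to each loop a Beltrami differential $y_\ell$ on $O_\ell$, covariantly under $G$. The simplest is $\rho^{-2}\bar S_2$. We fix a finite-dimensional space of rules with a norm $|y|$, and take $y$ small in it. For $\ell\in\cL_E$, set
\[
 \Phi_\ell=\Phi^{y_\ell},\qquad\Theta(\ell)=\Phi_\ell(\ell).
\]
Define $y(\bmu)$ by substituting $\lambda(\bmu),S_n(\bmu),\tilde S_n(\bmu)$ for $\rho^2,S_n,\bar S_n$, and put
\[
 H(\bmu)=\frac{\mu+y(\bmu)}{1+\mu'y(\bmu)},\qquad\bH=(H,\tilde H).
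\]
By (\ref{real}) and the composition formula, for real $\bmu$ in the chart at $\ell$,
\begin{equation}\label{chartH}
 \Phi_{\Phi^\mu(\ell)}\circ\Phi^\mu=\Phi^{H(\bmu)} .
\end{equation}
Thus $\bH$ represents $\Theta$ in the chart. By Lemma \ref{lembound}(a), $\bH-{\rm id}$ is holomorphic and $O(|y|)$. Hence $\bH$ is injective on the ball of radius $1/4$, and it has a holomorphic inverse on the ball of radius $1/5$, which preserves real points. All bounds are uniform in $\ell$.

\begin{lemma}\label{lemhomeo}
The map $\Theta$ is a homeomorphism of $\cL_E$.
\end{lemma}
\proof Work in the chart at a loop $\ell_0$. If $\bmu=\bH^{-1}(0)$, then $\Theta(\Phi^\mu(\ell_0))=\ell_0$. Conversely, suppose $\Theta(\ell)=\ell_0$ and write $\Phi_\ell^{-1}=\Phi^\mu$. Then $\|\mu\|=O(|y|)$ by Lemma \ref{lembound}(b), and $H(\bmu)=0$ by (\ref{chartH}). So $\Theta$ is bijective.

If $\ell_n\to\ell$, Carath\'eodory's theorem gives $y_{\ell_n}\to y_\ell$ locally uniformly on $O_\ell$. Since $\ell$ has zero area, the convergence holds almost everywhere. Hence $\Phi_{\ell_n}\to\Phi_\ell$ uniformly, and in $C^1$ on compact subsets of $O_\ell$. So $\Theta$ is continuous.

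Finally, if $\Theta(\ell_n)$ converges in $\cL_E$, then $(\ell_n)$ is relatively compact in $\cL_E$, by compactness of normalized quasiconformal maps. Continuity and injectivity identify its limit points. \eproof

\subsection{M\"obius invariance}

Put $J(\ell)=\prod_{x\in E}\Jac\Phi_\ell(x)$. In a chart, $J$ is the product over $E$ of $\Jac\Phi^{H(\bmu)}/\Jac\Phi^\mu$. So $\log J$ is smooth in charts, with bounds uniform on each $\cL_{E,\delta}$. We define
\begin{equation}\label{defM}
 M_y=J^{-1}\,\Theta^*M_0,\qquad\mbox{that is,}\qquad
 \int F\,dM_y=\int(F/J)\circ\Theta^{-1}\,dM_0 .
\end{equation}
The complement of $\cL_E$ is given mass zero. It is $M_0$-null, by invariance and Fubini's theorem.

\begin{propo}\label{propomob}
The measure $M_y$ is invariant and ergodic under $G$, is locally finite, and has full support.
\end{propo}
\proof Identify $g\in G$ with the triple $(z_1,z_2,z_3)=g(E)$. Haar measure is then $dg=\prod_i dA(z_i)/\prod_{i<j}|z_i-z_j|^2$. When $g(E)$ avoids $\ell$, let $\hat g\in G$ agree with $\Phi_\ell\circ g$ on $E$. Covariance of the rule gives
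\begin{equation}\label{orbit}
 \Phi_{g^{-1}\ell}=\hat g^{-1}\circ\Phi_\ell\circ g,\qquad\Theta(g^{-1}\ell)=\hat g^{-1}\Theta(\ell).
\end{equation}
The map $g\mapsto\hat g$ is a diffeomorphism between open sets of full measure. Its Jacobian at the identity is $J(\ell)$, so by (\ref{orbit}) its Jacobian at $g$ is $J(g^{-1}\ell)$.

A $\sigma$-finite measure $M$ is $G$-invariant if and only if $M\otimes dg$ is invariant under the involution $(\ell,g)\mapsto(g^{-1}\ell,g^{-1})$. The map $(\ell,g)\mapsto(\Theta(\ell),\hat g)$ commutes with this involution. It pulls $M_0\otimes dg$ back to
\[
 J(\ell)\,J(g^{-1}\ell)\;M_y(d\ell)\,dg .
\]
The density is symmetric under the involution, so $M_y$ is invariant.

By (\ref{orbit}), $\Theta$ induces a bijection between $G$-orbits. Ergodicity therefore follows from that of $M_0$, proved in Appendix \ref{apperg}. Next, $\Theta$ maps each $\cL_{E,\delta}$ into some $\cL_{E,\delta'}$, so $M_y(\cL_{E,\delta})<\infty$. Any $\cL_{K,\delta}$ is sent into such a set by a M\"obius map. Full support follows from Lemma \ref{lemhomeo}. \eproof

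\subsection{The Ward identity}

\begin{propo}\label{propoward}
Let $Z$ be a smooth vector field vanishing on $E$, and let $K\supset E$ be a compact set containing the support of $\bp Z$. There is a continuous function $\tau(Z;\cdot)$ on $\cL_K$ such that
\begin{equation}\label{ward}
 \int\nabla_ZF\,dM_y=-\int F\,\tau(Z;\cdot)\,dM_y
\end{equation}
for all $K$-test functions $F$. It is real-linear in $Z$ and does not depend on $K$. It is bounded on each $\cL_{K,\delta}$, uniformly for $Z$ in bounded subsets of $C^\infty$.
\end{propo}
\proof We transport $Z$ by $\Theta$, show that the transported field has a divergence, and integrate by parts against $M_0$. Throughout, $\ell_0=\Theta(\ell)$, and constants are uniform for $\ell\in\cL_{K,\delta}$.

{\em The transported field.} The map $\psi_s=\Phi_{\phi_s(\ell)}\circ\phi_s\circ\Phi_\ell^{-1}$ sends $\ell_0$ to $\Theta(\phi_s(\ell))$. Let $a(\cdot\,;\ell_0)$ be the derivative at $s=0$ of its Beltrami coefficient.

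In the chart at $\ell_0$, take a small real $\bnu$ and put $\bmu=\bH^{-1}(\bnu)$. The Beltrami coefficient of $\phi_s\circ\Phi^\mu$ is a smooth function of $(s,\mu)$, with uniformly bounded derivatives. Its derivative at $s=0$ is
\[
 \xi(\bmu)=(1-|\mu|^2)\,(\bp Z\circ\Phi^\mu)\,\overline{\p\Phi^\mu}/\p\Phi^\mu ,
\]
which vanishes within a fixed distance of $\ell_0$. Differentiating (\ref{chartH}) gives
\begin{equation}\label{hata}
 \hat a(\bnu):=DH(\bmu)\bxi(\bmu)
 =(1-|\nu|^2)\;a\big(\Phi^\nu(\cdot);\Phi^\nu(\ell_0)\big)\;\overline{\p\Phi^\nu}/\p\Phi^\nu .
\end{equation}
So $\hat a$ is smooth with uniformly bounded derivatives, and $\hat a(0)=a$.

By the chain rule, (\ref{sum}) holds for $X=H$. By Cauchy's formula it also holds for the derivative of $DH(\bmu)\bxi$ with respect to $\bmu$, in any direction of unit norm. Hence, for $\|\bnu\|\le1$,
\begin{equation}\label{suma}
 \int_{\dist(z,\ell_0)<\eta}\big(|a|_z+|D\hat a(0)\bnu|_z\big)\,\rho^2dA\le\epsilon(\ell_0,\eta),
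\end{equation}
with a new function $\epsilon$ having the properties stated in Lemma \ref{lemsum}. Note that $\bnu$ need not have compact support.

{\em The divergence.} We claim that
\begin{equation}\label{div}
 {\rm div}\,a(\ell_0):=2\re\int_{O_{\ell_0}}\Delta_w\,a(w;\ell_0)\;dA(w)
\end{equation}
converges absolutely. Here $\Delta_w$ acts on the loop, with the first argument of $a$ held fixed.

Let $d=\dist(w,\ell_0)$. Let $\chi_w$ be a standard cutoff, equal to 0 within distance $d/4$ of $w$ and to 1 beyond $d/2$. For $t\in\C$, the flow of $t\chi_wv_w$ is the identity near $w$. So (\ref{hata}) gives
\begin{equation}\label{diag}
 \nabla_{tv_w}a(w;\ell_0)=\big[D\hat a(0)\,\bp(t\chi_wv_w)\big](w),
\end{equation}
where we identify a Beltrami differential with the corresponding real pair. For $d\ge\eta$ and $|t|=1$, this is at most $C(\eta)/(|w|\,|w-1|\,(1+|w|))$, which is integrable.

Now let $d<\eta$, with $\eta$ small. By Koebe's theorem $\nu_w=\rho(w)^{-2}\bp(\chi_wv_w)$ has bounded norm. Take finitely many such points $w_k$, at mutual hyperbolic distances at least 10, and numbers $|t_k|=1$. With independent uniform signs $\sigma_k$, put $\nu=\sum_k\sigma_kt_k\nu_{w_k}$. The supports are separated, so $\|\nu\|\le C$. Moreover
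\[
 [D\hat a(0)\,t_k\nu_{w_k}](w_k)={\mathbb E}\big(\sigma_k\,[D\hat a(0)\nu](w_k)\big).
\]
We sum the absolute values. Each point value is bounded by the integral of $|\cdot|_z$ over a hyperbolic unit ball, so by (\ref{suma}) the sum is at most $C\epsilon(\ell_0,C\eta)$. The hyperbolic integral of a nonnegative function is at most a constant times the supremum of its sums over such separated sets. Using (\ref{diag}) with $t=1$ and $t=i$, we conclude that
\begin{equation}\label{tail}
 \int_{\dist(w,\ell_0)<\eta}|\Delta_w\,a(w;\ell_0)|\,dA(w)\le C\epsilon(\ell_0,C\eta).
\end{equation}
Thus (\ref{div}) converges and is bounded.

{\em Integration by parts.} The function $R=(F/J)\circ\Theta^{-1}$ is an $E$-test function, and $DR(a)$ at $\ell_0$ equals $\nabla_Z(F/J)$ at $\ell$. Let $\chi$ be smooth, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Put $a_N(w;\ell_0)=\chi(\rho_{\ell_0}(w)/N)\,a(w;\ell_0)$.

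For fixed $w\notin E$, the function $R\,a_N(w;\cdot)$ is supported on a set of finite mass, consisting of loops at a distance from $w$ that is bounded below. It has bounded derivatives along the flows of $v_w$ and $iv_w$. These flows are conformal near such loops, so they preserve $M_0$ there. Therefore $\int\Delta_w(R\,a_N(w;\cdot))\,dM_0=0$. Integrating over $w$ and using (\ref{repr}), we get
\[
 \int DR(a_N)\,dM_0=-\int R\;{\rm div}\,a_N\;dM_0 .
\]
Fubini's theorem applies by the bound following (\ref{diag}).

By (\ref{suma}), $|a|_z$ tends to zero at the loop, so $\|a_N-a\|\to0$ boundedly. The argument for (\ref{diag}), applied to $\lambda$, gives $|\Delta_w\log\rho(w)|\le C\rho(w)^2$ near the loop. Hence differentiating the cutoff contributes at most $C\int_{\rho\ge N}|a|\rho^2dA$ to ${\rm div}\,a_N$. By (\ref{suma}), (\ref{tail}) and dominated convergence we may let $N\to\infty$. In view of (\ref{defM}), this is (\ref{ward}) with
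\[
 \tau(Z;\ell)={\rm div}\,a(\Theta(\ell))-\nabla_Z\log J(\ell).
\]

{\em Continuity.} By the proof of Lemma \ref{lemhomeo}, $J$ is continuous, and so is the Beltrami coefficient of $\psi_s$ at a fixed point $w$ off the loop. Remark $(*)$ gives the continuity of $\nabla_Z\log J$ and of $a(w;\cdot)$. A second application gives that of $\Delta_wa(w;\cdot)$. Dominated convergence away from the loop, together with (\ref{tail}), gives the continuity of ${\rm div}\,a$. \eproof

\subsection{Finite conformal maps and Riemann surfaces}\label{ssectsurf}

\begin{theorem}\label{theocov}
For every small rule $y$ and every injective conformal map $\phi$ on a domain $A\subset\hC$, we have
\begin{equation}\label{cov}
 \phi^*M_y=e^{c(\phi,\cdot)}M_y\quad\mbox{on the loops in $A$},
\end{equation}
where $c(\phi,\cdot)$ is continuous on $\{\ell\in\cL:\ell\subset A\}$. The measure $M_y$ is the measure on the sphere of an MKS family whose restriction function is continuous on loops of zero area.
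\end{theorem}
\proof Since $M_y$ has full support, a continuous density is unique. So it suffices to prove (\ref{cov}) near a given loop. Shrink $A$ to a smoothly bounded annular neighborhood of that loop, and extend $\phi$ to a smooth diffeomorphism of the sphere. By M\"obius invariance we may assume that $\bar A$ avoids $E$ and that the extension fixes $E$.

Let $\nu$ be its Beltrami coefficient. Then $\phi_t=\Phi^{t\nu}$, $0\le t\le1$, is a smooth isotopy from the identity to $\phi$, conformal on $A$. Put
\[
 Z_t=\dot\phi_t\circ\phi_t^{-1},\qquad\tau_t(\ell)=\tau(Z_t;\phi_t(\ell)),\qquad M^t=\phi_t^*M_y,\qquad K=\hC\setminus A .
\]
If $F$ is a $K$-test function, then $F\circ\phi_t^{-1}$ is a $\phi_t(K)$-test function. Indeed, $\phi_t$ is conformal near the loop and smooth elsewhere, so conjugation by it is a smooth change of chart, uniformly on each $\cL_{K,\delta}$. Differentiating in $t$ and using (\ref{ward}), we obtain
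\[
 \int F\,dM^t=\int F\,dM^0+\int_0^tds\int F\,\tau_s\,dM^s .
\]
Fix a nonnegative test function $F_0$. By the monotone class theorem, the identity holds when $F$ is $F_0$ times any bounded Borel function. On the support of $F_0$, the functions $\tau_s$ and the masses of the $M^s$ are uniformly bounded. Iterating the identity therefore gives $M^1=\exp(\int_0^1\tau_t\,dt)\,M^0$ there. This proves (\ref{cov}). By uniqueness, $c(\phi,\ell)$ depends only on the germ of $\phi$ along $\ell$, is additive under composition, and vanishes on $G$.

Now let $\ell$ be a loop in a Riemann surface $\Sigma$. Consider the cover of $\Sigma$ associated with the cyclic, possibly trivial, group generated by $\ell$. It is conformally a sphere, a plane, a disk, a punctured plane or disk, or a round annulus. This realization in $\hC$ is unique up to $G$. A neighborhood of $\ell$ lifts injectively to the cover, which gives a coordinate $q_\Sigma$ near $\ell$, canonical up to $G$. Near $\ell$ we set $M_\Sigma=q_\Sigma^*M_y$. By M\"obius invariance these local definitions agree, and the resulting family is conformally invariant. Equation (\ref{mks}) holds with
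\[
 f(\ell,\Sigma_1,\Sigma_2)=c\big(q_{\Sigma_1}\circ q_{\Sigma_2}^{-1},\,q_{\Sigma_2}(\ell)\big).
\]
\eproof

The derivative of $c$ at the identity in a direction $Z$ vanishes when $Z$ is a M\"obius field, and also when $Z$ vanishes near the loop. By Weyl's lemma it has the form $\re\int T\,\bp Z\,dA$, where $T$ is a holomorphic quadratic differential on $O_\ell$. So each $M_y$ has a stress-energy tensor of the kind described in \cite{Doy}.

\section{Applications to the classification problem}\label{sectapp}

\subsection{Averages per unit hyperbolic area}

Let $M$ be a $G$-invariant locally finite measure. Let $\omega(\ell,z)\ge0$, defined for $z\in O_\ell$, satisfy $\int_G\omega(g\ell,gz)\,dg=1$. For a $G$-invariant function $u(\ell,z)$, set
\[
 m(u)=\int M(d\ell)\int_{O_\ell}u\,\omega\,\rho^2dA .
\]
Inserting a second such integral over $G$ and using unimodularity shows that $m$ does not depend on $\omega$. The same computation gives the mass transport principle: for $G$-invariant $k(\ell,z,w)$, nonnegative or absolutely integrable,
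\begin{equation}\label{mtp}
 m\Big(\int k(\ell,\cdot,w)\,\rho^2dA(w)\Big)=m\Big(\int k(\ell,z,\cdot)\,\rho^2dA(z)\Big).
\end{equation}
We may choose $\omega$ bounded and supported where the 2-jet of $p_z$ is close to that of a rotation. By the area theorem, the corresponding loops lie in some $\cL_{\{0\},\delta}$. Hence $m(1)<\infty$.

Write $m_y$ for the average associated with $M_y$. For $k\ge1$, put
\[
 u_k=|S_{2,\ell}|^{2k}\rho^{-4k},\qquad
 e_k(\bmu)=(S_2\tilde S_2)^k\,\lambda^{1-2k}\,(1-\mu\mu')\,\rho_\ell^{-2}.
\]
For real $\bmu$, the form $e_k(\bmu)\rho_\ell^2dA$ is the pull-back by $\Phi^\mu$ of the form $u_k\rho^2dA$ of the loop $\Phi^\mu(\ell)$. If $\omega$ is an admissible weight, then so is $J(\ell)\,\omega(\Theta(\ell),\Phi_\ell(z))$, by the Jacobian computed after (\ref{orbit}). Using this weight for $M_y$ gives
\begin{equation}\label{mom}
 m_y(u_k)=m_0\big(e_k(\bH^{-1}(0))\big).
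\end{equation}
The right-hand side is real-analytic in $y$, by our uniform bounds. The first component of $\bH^{-1}(0)$ is $-y_\ell+O(|y|^2)$. So the differential of (\ref{mom}) at $y=0$ is
\[
 \Lambda_k(y)=-m_0\big(De_k(0)\,y_\ell\big).
\]

\begin{propo}\label{propoindep}
The functionals $\Lambda_1,\Lambda_2,\ldots$ are linearly independent on the real vector space of all rules.
\end{propo}
\proof Suppose that a finite combination $\Lambda=\sum\alpha_k\Lambda_k$ vanishes. Put $u=\sum\alpha_ku_k$ and $e=\sum\alpha_ke_k$. For $\nu$ smooth and compactly supported in $O_\ell$, Lemma \ref{lemsum} allows us to define
\[
 Q_\ell(\nu)=\int_{O_\ell}De(0)\nu\;\rho^2dA .
\]
If $\nu=\bp Z$ with $Z$ compactly supported in $O_\ell$, then $Q_\ell(\nu)=0$, by a change of variables. By Weyl's lemma, $Q_\ell(\nu)=\re\int q_\ell\,\nu\,dA$ for a holomorphic quadratic differential $q_\ell$. It is covariant under $G$. Normalizing $(\ell,z)$ by a M\"obius map and applying Lemma \ref{lemsum} gives $|q_\ell|\le C\rho^2$.

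Let $b_z(w)$ be a smooth bump function of the hyperbolic distance from $z$ to $w$, of hyperbolic integral 1. Put $k(\ell,z,w)=[De(0)(b_zy_\ell)](w)$. For every compactly supported function $|\sigma|\le1$, the differential $\int\sigma(z)\,b_zy_\ell\,\rho^2dA(z)$ has bounded norm. Hence $\int|k|\,\rho^2dA(z)\le C$. As $\sigma$ increases to 1, these differentials tend to $y_\ell$ locally uniformly. By $(*)$ it follows that $\int k\,\rho^2dA(z)=[De(0)y_\ell](w)$. Two applications of (\ref{mtp}) now give
\[
 0=-\Lambda(y)=m_0\big(Q_\ell(b_zy_\ell)\big)=m_0\big(\re\,(q_\ell\,y_\ell)\,\rho^{-2}\big)
\]
for every rule $y$.

Adding a uniformly distributed rotation of $p_z$, we regard $m_0$ as a finite measure on M\"obius normalized Riemann maps. Their Taylor coefficients are bounded and separate points. So polynomials in these coefficients and their conjugates are dense in $L^2(m_0)$. The rules are exactly the polynomials whose weight under rotations is opposite to that of $q/\rho^2$. Polynomials of any other weight pair to zero with it. Hence $q_\ell=0$ for $M_0$-almost every $\ell$.

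For fixed $\nu$, the function $Q_\ell(\nu)$ is continuous in $\ell$, by $(*)$ and Lemma \ref{lemsum}. Since $M_0$ has full support, $Q_\ell=0$ for all $\ell\in\cL$.

Let $\ell_s$ be the image of the unit circle under the flow of a smooth field equal to $z^3$ near $\bar\uD$. The integral of $u\rho^2dA$ over $O_{\ell_s}$ vanishes at $s=0$ and has zero derivative, so it vanishes for small $s$. By Lemmas \ref{lembound} and \ref{lemsum}, the function $|S_{2,\ell_s}|\rho^{-2}$ is $O(s)$, both uniformly and in $L^1(\rho^2dA)$. Near the origin, $S_{2,\ell_s}=s+O(s^2)$. So $\int u_k\rho^2dA$ is of exact order $s^{2k}$, and all $\alpha_k$ must vanish. \eproof

\subsection{Locally finite families}

\begin{theorem}\label{theomain}
For every $N\ge2$ there are MKS families, indexed by an open ball of $\R^N$, with the following properties.
\begin{itemize}
\item[A.] Their restriction functions are continuous on loops of zero area.
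\item[B.] Their measures on the sphere are locally finite, ergodic under $G$, carried by loops of zero area, and pairwise singular.
\item[C.] Continuum many of these measures are singular to the SLE$_\kappa$ loop measure for every $\kappa\in(0,4]$.
\end{itemize}
\end{theorem}
\proof By Proposition \ref{propoindep}, there is an $(N+1)$-dimensional real space of rules on which $y\mapsto(m_y(u_1),\ldots,m_y(u_{N+1}))$ is a diffeomorphism near 0. Consider a small $N$-dimensional ball in the level set $m_y(u_1)=m_0(u_1)$. This common value is positive, since $M_0$ is not carried by circles. So no two measures in the ball are proportional. Two ergodic invariant measures are either proportional or singular. With Proposition \ref{propomob} and Theorem \ref{theocov}, this proves A and B.

By ergodicity, $M_y$-almost every loop has the same Hausdorff dimension $d(y)$. For two rules $y,y'$, the corresponding preimages of a loop $\ell_0$ differ by a quasiconformal map of dilatation $1+O(|y-y'|)$, because $\bH^{-1}(0)$ is Lipschitz in the rule. H\"older continuity of quasiconformal maps shows that $d$ is continuous.

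A continuous function on a ball of dimension at least two has a level set with the cardinality of the continuum. Indeed, if it is not constant, join two points with different values by continuum many arcs with disjoint interiors. Consider the measures in such a level set of $d$. The SLE$_\kappa$ loop measure is $\sigma$-finite and is carried by loops of dimension $1+\kappa/8$ \cite{Bef,Zhan}. So all our measures are singular to it, except possibly for one value of $\kappa$. For that value, at most countably many pairwise singular measures can fail to be singular to it. This proves C. \eproof

\subsection{A family with exact restriction}\label{ssectexact}

\begin{theorem}\label{theoexact}
There is a nonzero $\sigma$-finite MKS family with $f=0$ which is carried by rectifiable loops. In particular it is singular to every SLE loop measure.
\end{theorem}
\proof By Subsection \ref{ssectsurf}, it suffices to find such a measure on the sphere that is invariant under all maps conformal near the loop. We first construct a measure on sequences of polygons. We then arrange that the polygons can be read off from the corners of the limiting loop.

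{\em Coordinates.} For $n\ge n_0$, with $n_0$ large, put
\[
 \theta_n=2^{-n},\qquad r_n=3^{-n},\qquad t_n=\tfrac12+\tfrac i4\theta_n .
\]
Consider sequences $(V_n)_{n\ge n_0}$ of cyclic lists of distinct points, with a marked first point. The list $V_{n_0}$ has eight points, and $V_{n+1}$ is obtained by inserting three points in each gap of $V_n$. Cut $V_n$ into consecutive triples sharing their ends, which we call pieces of level $n$.

The frame of a piece is the M\"obius map sending $(0,t_n,1)$ to its three points. Its coordinate $x$ is the preimage under the frame of the six points inserted in it. The model coordinate consists of $\frac14$, $\frac34$, and the four points $u+t_{n+1}(v-u)$, where $[u,v]$ is a side of the polygonal line $0,\frac14,t_n,\frac34,1$, listed in their natural order. Let $B_n\subset\C^6$ be the polydisk of radius $r_n$ about the model coordinate.

{\em The measure.} On lists $V_n=(z_j)$, take the M\"obius invariant measure
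\[
 P_n=\prod_j\frac{dA(z_j)}{|z_j-z_{j+1}|^2}.
\]
The ratio of $P_{n+1}$ to $P_n$ is a product of M\"obius invariant factors, one for each piece. Hence $P_{n+1}=P_n\otimes\bigotimes_{\rm pieces}h_n(x)\,dx$, where $h_n$ is bounded above and below near $B_n$, uniformly in $n$.

Let $X_m$ be the set of sequences whose coordinates lie in $B_n$ at all levels $n\ge m$. On $X_m$, define $P$ as $c_mP_m$ times the product, over all pieces of level $n\ge m$, of the probability measures proportional to $h_n\,dx$ on $B_n$. The constants $c_m$ can be chosen so that these definitions agree. This gives a $\sigma$-finite measure $P$ carried by $X=\bigcup_mX_m$.

Suppose that a piece has its coordinate in $B_n$. The frames of its four sub-pieces are obtained by composing its frame with maps that are $O(r_n)$-close, on the disk $|z-\frac12|\le1$, to the similarities onto the four sides of the model. These similarities have ratio $\frac14+O(\theta_n^2)$, and rotation angles $0$, $\arctan\theta_n$, $-\arctan\theta_n$, $0$. In particular, on $X_m$ the pieces of level $n$ have diameter $O(4^{-n})$.

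{\em Invariance.} Let $\phi$ be a conformal bijection between bounded domains; by M\"obius invariance this case suffices. Let $C\subset X_m$ be defined by a Borel condition on $V_m$, which forces the frames of level $m$ to map the above disk into a fixed compact subset of the domain of $\phi$. Let $C_n$ be the set of values of $V_n$ on $C$, so that $c_nP_n(C_n)=P(C)$.

On a set of diameter $d$, the map $\phi$ multiplies cross-ratios by $1+O(d^2)$, and
\[
 \frac{\phi'(z)\phi'(z')\,(z-z')^2}{(\phi(z)-\phi(z'))^2}=1+O(d^2).
\]
There are $O(4^n)$ pieces of level $n$. So $P_n(\phi C_n)=(1+O(4^{-n}))P_n(C_n)$, and $\phi$ moves each coordinate of level $n$ by $O(16^{-n})$. Enlarging the polydisks by this amount gives
\[
 P(\phi C)\le c_nP_n(\phi C_n)\prod_{k\ge n}\big(1+O(16^{-k}/r_k)\big)^{O(4^k)} .
\]
Since $\sum_k4^k16^{-k}/r_k<\infty$, letting $n\to\infty$ gives $P(\phi C)\le P(C)$. Sets of this kind generate the $\sigma$-algebra, so the inequality extends to measurable subsets of $C$. The same series and the Borel--Cantelli lemma show that $\phi$ maps almost every point of $C$ into $X$. Applying both statements to $\phi^{-1}$ as well, we see that $\phi$ preserves $P$ on the sequences whose points stay in a compact subset of its domain.

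{\em From sequences to loops.} Let $U\subset X_{n_0}$ be the set where $V_{n_0}$ lies within $r_{n_0}$ of the list formed by the corners of the unit square and the points $u+t_{n_0}(v-u)$ of its sides $[u,v]$. Then $P(U)>0$.

For a sequence in $U$, all edges of the polygons inside a piece of level $n$ have direction $O(\theta_n)$ in the frame of that piece. So the polygons converge to a simple loop made of four Lipschitz graphs with small constants. For the same reason this loop has one-sided tangents everywhere, and they agree outside $\bigcup_nV_n$.

At the three interior junctions of the sub-pieces of a piece of level $n$, the loop turns by $\theta_n$, $-2\theta_n$ and $\theta_n$, up to $O(r_n)$. This is because the first and last sub-pieces at each later level $k$ add a rotation of only $O(r_k)$. At the four initial corners it turns by about $\pi/2$. Since $r_n\ll\theta_n$, the signed angles determine all the lists $V_n$, once an orientation and a first corner are chosen.

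Let $\Gamma$ be the set of images of sequences of $U$ under maps conformal near their loops. It is an analytic set, hence measurable, and it is conformally invariant. Conformal maps preserve angles, so the map from $\Gamma$ to loops is at most eight-to-one. The image of $P|_\Gamma$ is therefore $\sigma$-finite. It is nonzero, conformally invariant, and carried by rectifiable loops. \eproof

By Werner's theorem, this family cannot be locally finite.

\section{Conclusions}\label{sectconc}

Conformal invariance and restriction covariance do not select the SLE loop measures. Under the hypotheses of \cite{Ben} this already fails for $f=0$. It also fails for locally finite ergodic measures having a Ward identity and a holomorphic stress-energy tensor: these come in families of arbitrarily large dimension.

Zero area enters our proof in the continuity of $\Theta$ and in the uniform tail estimate of Lemma \ref{lemsum}. We have no reason to expect the restriction functions of Theorem \ref{theomain} to extend continuously to loops of positive area. Thus a classification theorem along the lines of \cite{Ben} would have to assume local finiteness, and to use either continuity at those loops or some further principle, such as a Markov property.

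\appendix

\section{Proof of the estimates on local charts}\label{appest}

\noindent{\em Proof of Lemma \ref{lembound}.} The quantities $S_n$ and $\lambda$ do not change when $\Phi^\mu$ and $\Psi^\bmu$ are post-composed with M\"obius maps. Fix $z$, and use $p_z$ as a coordinate. Normalize $\Phi^\mu\circ p_z$ so that it sends $0,\frac12,0.95$ to $0,1,\infty$. The pair $(W,\tilde W)\circ p_z$ has the form $x\mapsto(\psi(x),\psi(1/\bar x))$, where $\psi$ is a quasiconformal map of the sphere. Normalize $\psi$ so that it sends three fixed points of the unit circle to $0,1,\infty$.

These maps range over compact families. Their coefficients are bounded in $C^{1/2}$ on $0.9\,\uD$, and for $\psi$ also on its mirror image. By Schauder's estimates, $\Phi^\mu$, $W$ and $\tilde W$ are bounded in $C^{1,1/2}$ on $0.8\,\uD$. Their Jacobians and $W-\tilde W$ are bounded away from zero there. The conformal map $\Phi^\mu\circ W^{-1}$ has bounded derivatives of all orders on $W(0.7\,\uD)$, and its first derivative is bounded below. The bounds in (a) now follow from the definitions.

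At each point, $S_n$ and $\lambda$ are holomorphic in $\bmu$. A bounded, pointwise holomorphic map into a H\"older space is holomorphic, which completes (a).

For real $\bmu$, the map in (b) is $\psi$, normalized instead to preserve $\uD$ and fix 0. The same estimates apply. For (c), Cauchy's formula
\[
 W\circ(\Phi^\mu)^{-1}(x)=\frac1{2\pi i}\oint\frac{W\,d\Phi^\mu}{\Phi^\mu-x},
\]
taken on a small fixed circle, shows that the left-hand side is jointly holomorphic in $(\bmu,x)$. For real $\bmu$ it maps a component of $O_{\Phi^\mu(\ell)}$ conformally onto the half-plane, and so it determines $\rho$. \eproof

\noindent{\em Proof of Lemma \ref{lemsum}.} Constants may depend on $\delta$. By a partition of unity, we may assume that $\bxi$ is supported in a disk of radius $\delta/10$, whose center $z_0$ is at distance at least $\delta/2$ from $\ell$. On the component of $z_0$, choose $g$ with $g(z_0)=i$. For complex $t$ with $|t|\,\|\bxi\|\le1/20$, write
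\[
 \Phi^{\mu+t\xi}=\alpha\circ\Phi^\mu,\qquad\Psi^{\bmu+t\bxi}=\beta\circ\Psi^\bmu .
\]
The map $\alpha$ is injective, and conformal off the image under $\Phi^\mu$ of the support of $\bxi$. The map $\beta$ is injective, and conformal off the images of that support under $W$ and $\tilde W$. For the other component of $O_\ell$, the map $\Psi^\bmu$ does not change.

Let $N_z=p_z(0.96\,\uD)$ and
\[
 d(z)=\diam\Phi^\mu(N_z)+\diam W(N_z),
\]
where the second term is omitted on the component not containing $z_0$. We claim that
\begin{equation}\label{dsquare}
 |X(\bmu+t\bxi)-X(\bmu)|_z\le C\,d(z)^2 .
\end{equation}
By Lemma \ref{lembound}, we may assume that $d(z)$ is small. Then $N_z$ is close to $\ell$, and $g(N_z)$ is close to the real circle. So $\alpha$ is univalent on a disk of fixed radius about $\Phi^\mu(N_z)$. Likewise $\beta$ is univalent on a disk of fixed radius about $W(N_z)\cup\tilde W(N_z)$, a set whose diameter is comparable to that of $W(N_z)$ by quasisymmetry.

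By the Kraus--Nehari inequality, the Schwarzian derivatives of $\alpha$ and $\beta$ are bounded on the concentric disks of half the radius. Rescale each of the two sets to unit size. The Schwarzian derivatives become $O(d(z)^2)$. Hence, after post-composition with M\"obius maps, $\alpha$ and $\beta$ are $O(d(z)^2)$-close to the identity near these sets, together with their derivatives. The rescaled maps $\Phi^\mu,W,\tilde W$ obey the bounds of the previous proof, and M\"obius maps do not affect $X$. This gives (\ref{dsquare}). By Cauchy's inequality in $t$,
\[
 |DX(\bmu)\bxi|_z\le C\,d(z)^2\,\|\bxi\| .
\]

By Koebe's theorem, $N_z$ and $g(N_z)$ contain disks of radius comparable to their diameters. By quasisymmetry, $d(z)^2$ is then at most a constant times the sum of the spherical areas of $\Phi^\mu(N_z)$ and $W(N_z)$. The points $z$ for which $N_z$ contains a given point form a hyperbolic ball of fixed radius. So the left-hand side of (\ref{sum}) is at most
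\[
 C\,\|\bxi\|\,\big({\rm area}\,\Phi^\mu(V)+{\rm area}\,\Psi^\bmu(g(V'))\big),
\]
where $V=\{z\in O_\ell:\dist(z,\ell)<C\eta\}$ and $V'$ is its part in the component of $z_0$. This is bounded.

As $\eta\to0$, the set $g(V')$ shrinks to the real circle, uniformly by Koebe's theorem. The area of $V$ tends to zero uniformly on compact subsets of $\cL$, because these loops have zero area. Uniform absolute continuity of quasiconformal maps completes the proof. \eproof

\section{Ergodicity of Werner's measure}\label{apperg}

We show that a $G$-invariant Borel set of loops is null or conull for $M_0$.

As in Section \ref{sectapp}, regard $m_0$ as a finite measure on Riemann maps modulo $G$; its definition uses only the invariance and local finiteness of $M_0$. By (\ref{mtp}) it is invariant under precomposition with ${\rm Aut}(\uD)$. The functions invariant under this action are the $G$-invariant functions of a loop with a chosen side.

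Let $u$ be a polynomial in the normalized Taylor coefficients and their conjugates. By Birkhoff's theorem, its averages along the geodesic flow converge almost everywhere to a function $\bar u$ invariant under the flow. By Mautner's lemma, $\bar u$ is invariant under all of ${\rm Aut}(\uD)$. So, for almost every loop $\ell$ with a chosen side, the averages of $u$ along geodesic rays converge to one number $\bar u(\ell)$, for Lebesgue almost every endpoint on the unit circle.

This property, and the number $\bar u(\ell)$, are preserved by any map $\phi$ conformal near $\ell$. To see this, let $p$ and $p'$ be Riemann maps for $\ell$ and $\phi(\ell)$. Near the circle we have $\phi\circ p=p'\circ\alpha$, where by reflection $\alpha$ is conformal across the circle. Let $h_t\in{\rm Aut}(\uD)$ describe a ray with endpoint $x$, and let $\alpha_x\in{\rm Aut}(\uD)$ be the M\"obius map osculating $\alpha$ at $x$. As $t\to\infty$,
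\[
 (\alpha_xh_t)^{-1}\circ\alpha\circ h_t\to{\rm id}
\]
on compact subsets of $\uD$. On the shrinking images of these subsets under $p\circ h_t$, the map $\phi$ is asymptotically M\"obius. So the values of $u$ at $p\circ h_t$ and at $p'\circ\alpha_xh_t$ differ by $o(1)$. The family $\alpha_xh_t$ is a ray with endpoint $\alpha(x)$, and $\alpha$ preserves null sets of the circle. This proves the assertion.

The functions $\bar u$ are dense among the invariant functions of $L^2(m_0)$. Hence every $G$-invariant set agrees, up to a null set, with a set invariant under all maps conformal near the loop. The restriction of $M_0$ to such a set either vanishes or satisfies the hypotheses of Werner's theorem. In the second case it is a multiple of $M_0$, so the set is conull. \eproof

\end{document}
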